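# Classification and stability of ekpyrotic big bang singularities for the Einstein-scalar field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyer, Garfinkle, Isenberg and Oliynyk proved that the flat ekpyrotic FLRW solution of the Einstein-scalar field equations with potential $-e^{-s\phi}$, $s>s_c$, is stable to the past. We classify the big bang singularities of this type, on every closed manifold, in every spacetime dimension $n\ge3$ and for every $s>s_c$.

Smooth solutions with such a singularity correspond bijectively to pairs consisting of an arbitrary Riemannian metric and an arbitrary divergence-free symmetric tensor. Each of them is past stable, and the map from data on the singularity to Cauchy data is a homeomorphism onto an open set. Perturbations need only be small in $H^{k+1}\times H^k$ with $k>(n-1)/2$, whatever the value of $s$.

For $n\geq4$, the singularity admits a $C^2$ conformal extension exactly when the tensor is pure trace, which generically fails. The conformal Weyl tensor vanishes at the singularity only for FLRW solutions.

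## 1. Introduction

### 1.1. Background and motivation

We study the Einstein-scalar field equations
$$
\bar R_{\alpha\beta}=2\bar\nabla_\alpha\phi\bar\nabla_\beta\phi+\frac{4}{n-2}V(\phi)\bar g_{\alpha\beta},\qquad \Box_{\bar g}\phi=V'(\phi) \tag{1.1}
$$
in spacetime dimension $n\ge3$, with the *ekpyrotic* potential
$$
V(\phi)=-e^{-s\phi},\qquad s>s_c:=\sqrt{\frac{8(n-1)}{n-2}}. \tag{1.2}
$$

When the potential is negligible near the big bang, quiescent singularities are Kasner-like and are well understood. Their stability was proved in [RS1, RS2, FRS, OPR] and localised in [BO, BOZ, F2]. Solutions with prescribed asymptotics were constructed in [AR, FL, F1], and Ringström [R2] formulated a geometric notion of data on the singularity. Franco-Grisales and Ringström [FR] linked the two directions by showing that the solutions of [OPR] induce such data. Li [Li] developed a linear scattering theory.

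Much less is known for (1.2), where the potential matters at leading order. Isotropisation was predicted in [EWST] and observed numerically in [GLPS]. Heinzle and Sandin [HS] constructed analytic solutions for the related model of an ultrastiff fluid.

The closest work to ours is that of Beyer, Garfinkle, Isenberg and Oliynyk [BGIO, Theorem 9.1]. They showed that small perturbations of the flat ekpyrotic-FLRW solution on $\mathbb T^{n-1}$ end in a crushing big bang and isotropise. Their article leaves three questions open; see [BGIO, §1.3 and §8.4].

1. What are the asymptotic data? The scalar field quantities that serve as data in the Kasner regime converge here to universal constants.
2. How does the conformal Weyl tensor behave, and is the singularity isotropic in the conformal sense of Goode and Wainwright [GW]?
3. Is the large number of derivatives used in the proof necessary?

We answer these questions, and we extend stability from one solution to every solution with the same type of singularity.

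### 1.2. The ekpyrotic-FLRW spacetime and data on the singularity

Let $\Sigma$ be a closed connected manifold of dimension $m=n-1$, and set
$$
b=\frac{s_c^2}{ms^2-s_c^2},\qquad \mu=(m-1)b,\qquad r=1-\mu,\qquad c=\mu(1+b). \tag{1.3}
$$
Then $0<r<1$, and $r$ is the constant $\mathtt R$ of [BGIO]. As in [BO, BGIO], the scalar field defines the time $t$. Transporting points of $\Sigma$ along the normals to its level sets, we write
$$
\phi=\frac{2(1+b)}{s}\log t,\qquad \bar g=\Omega^2g,\qquad \Omega=\tfrac12\sqrt{\mu r}\,t^{b},\qquad g=-N^2dt^2+h. \tag{1.4}
$$
A *solution* will always mean a smooth solution of (1.1)–(1.2) of the form (1.4). The ekpyrotic-FLRW solution has $N=1$ and $h$ a fixed flat metric.

Let $\bar K$ be the Weingarten map of the slices with respect to $\bar g$. We define a symmetric tensor $\zeta$ by
$$
t\Omega\bar K=bI+t^r\zeta, \tag{1.5}
$$
and put $u=(h,\zeta)$. The momentum constraint says that $u(t)$ lies in
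$$
\mathcal P=\{(h,\zeta)\ :\ \operatorname{div}_h\zeta=d\operatorname{tr}_h\zeta\},
$$
where $h$ ranges over smooth Riemannian metrics and $\zeta$ over smooth symmetric 2-tensors. Equivalently, $\zeta-(\operatorname{tr}_h\zeta)h$ is divergence free. We give $\mathcal P$ the $C^\infty$ topology.

**Definition 1.1.** A solution on $(0,T)\times\Sigma$ has an *ekpyrotic big bang with data* $\mathring u=(\mathring h,\mathring\zeta)\in\mathcal P$ if $u(t)\to\mathring u$ as $t\searrow0$.

Theorem 7.1(c) shows that this already follows from a weak form of isotropisation, with no rate, along a sequence of times.

### 1.3. An informal statement of the main results

The precise version of the following statement is Theorem 7.1.

**Theorem 1.2.** *Let $n\ge 3$ and $s>s_c$.*

*(a) Every element of $\mathcal P$ is the data of exactly one maximal solution with an ekpyrotic big bang.*

*(b) Each of these solutions is past stable. Nearby solutions again have an ekpyrotic big bang, and their Cauchy data and their data on the singularity depend continuously on each other.*

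*(c) For $n\ge4$, the singularity has a $C^2$ conformal extension if and only if $\mathring\zeta$ is pure trace. The Weyl tensor of $g$ tends to zero if and only if the solution is FLRW.*

No symmetry, analyticity or smallness is assumed of $\mathring u$. The case $\Sigma=\mathbb T^m$, $\mathring u=(\delta,0)$ of (b) gives, for smooth data, the stability proved in [BGIO] under a weaker smallness assumption. For $n=4$, we require the metric perturbation to be small in $H^3$, whereas [BGIO] requires $H^{6+l}$ with an unspecified $l$. Limits equivalent to $\mathring h$ and $\mathring\zeta$ appear in [BGIO, Theorem 9.1(a),(c)], but they are not shown there to be freely prescribable or to determine the solution.

The proof has two main ingredients. First, once the Hamiltonian constraint is solved for $N$, the equations for $u$ have a right-hand side that is integrable at $t=0$, although it loses derivatives. Second, a symmetric hyperbolic formulation that loses no derivatives has an energy whose growth towards $t=0$ is at most $t^{-\mu}$, which is also integrable.

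Several ideas are borrowed.

- Eliminating the lapse on slices of constant $\phi$ is familiar from the gradient expansion of Salopek and Bond [SB].
- The principal part of our hyperbolic system is of the type introduced in [CR, BM]. Zero shift was combined with scalar field time in [BOZ].
- Rodnianski and Speck [RS1] used the constraints to obtain approximately monotone energies in the massless case.
- Constructing singular solutions as limits of regular Cauchy problems around approximate solutions follows [ABIL, FL].

The last assertion of (c) is a rigidity statement of the kind suggested by Penrose's Weyl curvature hypothesis [P]. Anguige and Tod [AT] proved such a statement for polytropic fluids, assuming a conformal extension.

### 1.4. Overview

Section 2 fixes notation and Section 3 derives the equations for $u$. Section 4 contains the hyperbolic formulation and the energy estimates, Section 5 the local theory, and Section 6 the approximate solutions. The main theorem is stated and proved in Section 7. The Weyl tensor is computed in Appendix A.

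## 2. Preliminaries

### 2.1. Metrics and indexing conventions

Greek indices are spacetime indices. Lower case Latin indices are spatial and are raised and lowered with $h$. Upper case Latin indices refer to an $h$-orthonormal frame.

We write $D$, $\mathrm{Rm}$, $\mathrm{Ric}$ and $S$ for the connection and the curvatures of $h$, with $\mathrm{Ric}_{ik}=\mathrm{Rm}_{ijk}{}^j$. A hat denotes the trace-free part. We set $z=\operatorname{tr}\zeta$ and $\sigma=\hat\zeta$.

We also fix a smooth reference metric $\gamma$ on $\Sigma$, with connection $\nabla$. The $C^j$ norm of its curvature is denoted by $\mathsf R_j$.

### 2.2. Sobolev spaces

All function spaces are defined using $\gamma$. Throughout, $k$ is a fixed integer with
$$k>m/2.$$
We use the Moser inequalities [T, Ch. 13, §3]: for $p+q\le j$,
$$
\|\nabla^pf_1\nabla^qf_2\|_{L^2}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^j}+\|f_2\|_{L^\infty}\|f_1\|_{H^j},\qquad \|F(f)\|_{H^j}\lesssim1+\|f\|_{H^j}. \tag{2.1}
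$$
Here $F$ is smooth and $f$ takes values in a fixed compact convex subset of its domain. For $j\ge k$, $H^j$ is an algebra contained in $L^\infty$, and $f\mapsto F(f)$ is Lipschitz on $H^j$-bounded sets of such $f$.

### 2.3. Constants and inequalities

Constants may depend on $n,s,k$ and $(\Sigma,\gamma)$. We write $f=O(t^p)$ if
$$|(t\partial_t)^l\nabla^if|\le C_{l,i}\,t^p\quad\text{for all } l,i\ge0 .$$
A subset of $\mathcal P$ is *bounded* if it is bounded in every $C^j$ and its metrics are uniformly positive definite. Differential inequalities for norms are understood almost everywhere.

## 3. Conformal field equations

### 3.1. The $(n-1)+1$-decomposition

Define
$$
\kappa=\tfrac12\partial_th,\qquad \vartheta=\operatorname{tr}\kappa,\qquad \nu=\log N,\qquad a=\nabla\nu,\qquad \lambda=\frac{N^2-1}{2t}.
$$
From (1.3)–(1.4) we have $e^{-s\phi}=t^{-2-2b}$, $8(1+b)=\mu s^2$ and $mb+r=1+b$. The Einstein equations therefore read
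$$
\mathrm{Ric}(\bar g)=t^{-2}(c\,dt\otimes dt-br\,g). \tag{3.1}
$$
The scalar field equation becomes $\Box_gt=\frac rt(|dt|_g^2+1)$, as in [BGIO, §3], that is,
$$
\partial_t\nu=\vartheta+2r\lambda. \tag{3.2}
$$

Set
$$
\chi=t\Omega\bar K=bI+t^r\zeta=N^{-1}(bI+t\kappa). \tag{3.3}
$$
The standard decomposition of (3.1) gives the Hamiltonian constraint, the momentum constraint and the evolution equation:
$$
cN^{-2}=\mu r+(\operatorname{tr}\chi)^2-|\chi|^2+t^2S, \tag{3.4}
$$
$$
\operatorname{div}\chi=d\operatorname{tr}\chi, \tag{3.5}
$$
$$
t\partial_t\chi=(1+b)\chi-N\big((\operatorname{tr}\chi)\chi+brI\big)+t^2(D^2N-N\,\mathrm{Ric}). \tag{3.6}
$$
In (3.6), and in (3.11) and (4.1) below, $\partial_t$ acts on components with one index raised.

For arbitrary fields of the form (1.4), let $\mathcal E$ be the Einstein tensor of $\bar g$ minus the energy-momentum tensor of $\phi$. The Bianchi identity gives
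$$
\bar\nabla^\alpha\mathcal E_{\alpha\beta}=-2\big(\Box_{\bar g}\phi-V'(\phi)\big)\bar\nabla_\beta\phi. \tag{3.7}
$$
Hence (3.4)–(3.6) imply (3.2). Since $\partial_i\phi=0$, the spatial components of (3.7) are
$$
\partial_t\big(\sqrt{|\bar g|}\,\mathcal E^0{}_i\big)=-\partial_l\big(\sqrt{|\bar g|}\,\mathcal E^l{}_i\big)+\tfrac12\sqrt{|\bar g|}\,\mathcal E^{\alpha\beta}\partial_i\bar g_{\alpha\beta}. \tag{3.8}
$$
The shift vanishes, so the right-hand side involves only $\mathcal E_{00}$ and $\mathcal E_{ij}$. These are linear combinations of the defects in (3.4) and (3.6).

### 3.2. Renormalised equations

Substituting $\chi=bI+t^r\zeta$ into (3.4), (3.3) and (3.6) yields
$$
cN^{-2}=c+2\mu t^rz+t^{2r}(z^2-|\zeta|^2)+t^2S, \tag{3.9}
$$
$$
t\partial_th=2b(N-1)h+2Nt^r\zeta, \tag{3.10}
$$
$$
t^{1+r}\partial_t\zeta=b\big[(1+b)(1-N)-Nt^rz\big]I+t^r\big[mb(1-N)-Nt^rz\big]\zeta+t^2(D^2N-N\,\mathrm{Ric}). \tag{3.11}
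$$

We regard (3.9) as the definition of $N$. Let $\mathcal P_t\subset\mathcal P$ be the open set on which its right-hand side is everywhere positive. Then $\mathcal P_t$ is the set of *synchronised Cauchy data* at time $t$: the solutions of the constraints for which $\phi$ has the constant value (1.4) and positive normal derivative. Solutions are exactly the smooth curves $u(t)\in\mathcal P_t$ that satisfy (3.10)–(3.11).

**Lemma 3.1.** *Equations (3.9)–(3.11) can be written as*
$$
\partial_tu=t^{r-1}G(t,u), \tag{3.12}
$$
*where $G$ is a smooth function of $t^r$, $t^{2\mu}$ and the spatial derivatives of $u$ of order at most four. It is defined, including at $t=0$, wherever $h$ and the right-hand side of (3.9) are positive.*

*Proof.* Since $t^2=t^{2r}t^{2\mu}$, Taylor's formula applied to (3.9) gives
$$
N=1-\frac{t^rz}{1+b}+t^{2r}N_2, \tag{3.13}
$$
with $N_2$ a smooth function of $t^r$, $t^{2\mu}$ and the 2-jet of $u$. Thus the right-hand side of (3.10) and the second bracket in (3.11) contain a factor $t^r$. In the first bracket of (3.11) the terms of order $t^r$ cancel, leaving a factor $t^{2r}$. Lowering the index of $\zeta$ adds the symmetric term $2\kappa\zeta$ to $\partial_t\zeta$, and this has the required form by (3.10). ∎

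## 4. First-order form

### 4.1. The Fuchsian system

Rewriting (3.6), (3.5) and (3.4) in terms of $\kappa$, and using (3.2), we obtain
$$
\partial_t\kappa=\Big(-\frac\mu t+2r\lambda\Big)\kappa+ND^2N-N^2\mathrm{Ric}, \tag{4.1}
$$
$$
\operatorname{div}\kappa-\nabla\vartheta=\kappa(a)-\vartheta a-\frac\mu ta, \tag{4.2}
$$
$$
-N^2S=\vartheta^2-|\kappa|^2+\frac{2\mu}t(\vartheta+r\lambda). \tag{4.3}
$$
Introduce
$$
X_j=h^{lp}\big(\nabla_lh_{pj}-\tfrac12\nabla_jh_{lp}\big),\qquad w=a-X,\qquad \Gamma_{lij}=\tfrac12\nabla_lh_{ij}+h_{l(i}w_{j)},
$$
and collect the variables as
$$
v=(h,\nu),\qquad W=(\kappa,\Gamma,w,\vartheta,a,\lambda).
$$
The derivative $\nabla v$ is linear in $W$, with coefficients depending on $v$. By (3.2), $\partial_tv$ is linear in $W$ with constant coefficients. From (3.3),
$$
\zeta=\frac{t^\mu}{N}\Big(\kappa-\frac{2b\lambda}{N+1}h\Big). \tag{4.4}
$$

Let $Q$ stand for any quadratic form in $W$ with coefficients smooth in $v$. Let $f$ stand for any expression linear in the curvature of $\gamma$ with such coefficients.

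**Lemma 4.1.** *Every solution satisfies*
$$
\begin{aligned}
\partial_t\kappa_{ij}&=N^2h^{lp}\nabla_p\Gamma_{lij}-\frac\mu t\kappa_{ij}+Q+f, &\qquad \partial_t\vartheta&=N^2h^{lp}\nabla_pa_l+\frac\mu t(\vartheta+2r\lambda)+Q,\\
\partial_t\Gamma_{lij}&=\nabla_l\kappa_{ij}+\frac2th_{l(i}a_{j)}+Q, & \partial_ta_l&=\nabla_l\vartheta+\frac{2r}ta_l+Q,\\
\partial_tw&=\frac2ta+Q, & \partial_t\lambda&=\frac1t\big(\vartheta+(2r-1)\lambda\big)+Q.
\end{aligned} \tag{4.5}
$$

*Proof.* The equations for $a$ and $\lambda$ follow from (3.2), $N^2=1+2t\lambda$ and $t\nabla\lambda=N^2a$. The equation for $\vartheta$ is the trace of (4.1), with $S$ eliminated by (4.3).

By (4.2),
$$
\partial_tX=2\operatorname{div}\kappa-\nabla\vartheta+Q=\nabla\vartheta-\frac{2\mu}ta+Q.
$$
Since $r+\mu=1$, this gives the equation for $w$, and then the one for $\Gamma$.

Finally,
$$\mathrm{Ric}_{ij}=-\tfrac12h^{lp}\nabla_l\nabla_ph_{ij}+\nabla_{(i}X_{j)}+Q+f,\qquad ND_iD_jN=N^2\nabla_{(i}a_{j)}+Q.$$
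Inserting these in (4.1) gives the equation for $\kappa$. ∎

### 4.2. Energy estimates

For $j\ge k$, we say that $v$ is *$(j,L)$-bounded* at time $t$ if
$$
t\le L,\qquad h\ge\gamma/L,\qquad \|v\|_{H^j}+t\|W\|_{H^j}\le L.
$$
For a constant $M\ge1$, define
$$
\mathsf e[W]=|\kappa|^2+|\Gamma|_*^2+|w|^2+M\big(\vartheta^2+|a|_*^2+2\mu r\lambda^2\big),\qquad E_j[W]^2=\sum_{i\le j}\int_\Sigma\mathsf e[\nabla^iW]\,d\mathrm{vol}_\gamma.
$$
In $|\cdot|_*$, the index $l$ of $\Gamma_{lij}$ or $a_l$ is contracted with $N^2h^{lp}$. All other indices in $\mathsf e$ are contracted with $\gamma$. If $v$ is $(k,L)$-bounded, then $E_j$ is equivalent to the $H^j$ norm. Put
$$
Y_j=t^\mu E_j[W],\qquad Z_j=1+\|v\|_{H^j}.
$$

**Lemma 4.2.** *Given $L$, one can choose $M$ so that every $(k,L)$-bounded solution satisfies, for all $j\ge k$,*
$$
-\frac{dY_j}{dt}\le C\Big[(1+\|W\|_{L^\infty})Y_j+t^\mu\big(\|W\|^2_{L^\infty}+\mathsf R_j\big)Z_j\Big],\qquad \Big|\frac{dZ_j}{dt}\Big|\le\|\partial_tv\|_{H^j}\le Ct^{-\mu}Y_j, \tag{4.6}
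$$
*with $C=C(j,L)$. The first bound also holds for $+dY_j/dt$ if $Ct^{-1}Y_j$ is added on the right.*

*Proof.* Apply $\nabla^i$, $i\le j$, to (4.5) and pair the result with $\nabla^iW$ using $\mathsf e$.

*Singular terms.* Consider the terms with a factor $1/t$ in which all derivatives fall on $W$. Suppressing $\nabla^i$, their contribution to $\frac12\partial_t\mathsf e$ is $t^{-1}\mathsf b$, where
$$
\mathsf b\ge-\mu|\kappa|^2+M\big(\mu\vartheta^2+4\mu r\vartheta\lambda+2\mu r(2r-1)\lambda^2+2r|a|_*^2\big)-C(L)|a|_*(|\Gamma|_*+|w|).
$$
Because $2r-1+\mu=r$, we get
$$
\mathsf b+\mu\mathsf e\ge2M\mu(\vartheta+r\lambda)^2+M(1+r)|a|_*^2+\mu(|\Gamma|_*^2+|w|^2)-C(L)|a|_*(|\Gamma|_*+|w|). \tag{4.7}
$$
This is non-negative once $M$ is large. So these terms, together with the derivative of the weight $t^{2\mu}$, contribute non-negatively to $dY_j^2/dt$. Their contribution is also at most $Ct^{-1}Y_j^2$.

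*Principal terms.* The top-order terms combine to
$$N^2h^{lp}\nabla_p\big(\nabla^i\kappa\cdot\nabla^i\Gamma_l+M\,\nabla^i\vartheta\cdot\nabla^ia_l\big).$$
After an integration by parts they are bounded by $C\|W\|_{L^\infty}E_j^2$. The term in which $\partial_t$ falls on the coefficients of $\mathsf e$ has the same bound. Reordering covariant derivatives contributes at most $CE_j^2$.

*Remaining terms.* By (2.1), $\|f\|_{H^j}\le C\mathsf R_jZ_j$. Every other term in the differentiated system is a contraction of
$$
\nabla^p\big(F_1(v)W\big)\,\nabla^q\big(F_2(v)W\big),\qquad p+q\le j, \tag{4.8}
$$
with $F_1,F_2$ smooth. This is clear for $\nabla^iQ$. It holds for the commutator with $N^2h^{lp}$ because $\nabla v$ is linear in $W$.

The only other commutator comes from $t^{-1}h_{l(i}a_{j)}$. It consists of terms $\nabla^p(\nabla h)\nabla^q(\nu/t)$ with $p+q\le j$. These have the form (4.8) because
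$$\frac\nu t=\frac{2\log N}{N^2-1}\,\lambda,$$
and the coefficient is a smooth function of $N>0$.

By (2.1), the $L^2$ norm of (4.8) is at most $C(\|W\|_{L^\infty}E_j+\|W\|_{L^\infty}^2Z_j)$. This proves the bounds for $Y_j$. The bound for $Z_j$ follows from $\partial_tv=(2\kappa,\vartheta+2r\lambda)$. ∎

We also need to compare a solution with an arbitrary smooth family $v_*=(h_*,\nu_*)$. Define $W_*$ from $v_*$ as above. The *residual* $\varrho$ of $v_*$ consists of its defects in (4.5), together with $t^{-1}$ times its defect in (3.2).

**Lemma 4.3.** *Let $j\ge k$, let $v$ be a $(j,L)$-bounded solution, and let $v_*$ be $(j+1,L)$-bounded. Set*
$$\Delta_j=E_j[W-W_*]+t^{-1}\|v-v_*\|_{H^j},$$
*where $E_j$ is formed with the coefficients of $v$. Then*
$$
\Big|\frac{d\Delta_j}{dt}\Big|\le\frac At\Delta_j+A\|\varrho\|_{H^j},\qquad A=A(j,L). \tag{4.9}
$$

*Proof.* Subtract the two systems, keeping the principal part of $v$ acting on $W-W_*$. The spatial and time derivatives of its coefficients are bounded by $C/t$ in $H^j$. As in Lemma 4.2, the principal part and its commutators therefore contribute at most $Ct^{-1}\Delta_j$.

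By the algebra property of $H^j$, all other terms in the difference are bounded in $H^j$ by
$$
Ct^{-1}\|W-W_*\|_{H^j}+C\big(\|W_*\|_{H^{j+1}}+t^{-2}\big)\|v-v_*\|_{H^j}+\|\varrho\|_{H^j}.
$$
Finally, $\|\partial_t(v-v_*)\|_{H^j}\le C\|W-W_*\|_{H^j}+t\|\varrho\|_{H^j}$. These bounds give (4.9). ∎

## 5. Local existence and continuation

**Proposition 5.1.**

*(a) For $t_1>0$, each element of $\mathcal P_{t_1}$ generates a unique solution for $t$ near $t_1$.*

*(b) A solution that stays $(k,L)$-bounded as $t$ approaches some $t_2\in(0,\infty)$ extends beyond $t_2$.*

*(c) Let $v_*$ be a solution on a compact interval $I\subset(0,\infty)$, and let $t_1\in I$ and $j\ge k$. If data in $\mathcal P_{t_1}$ are close enough to those of $v_*$ in the norm*
$$
\|h-h_*\|_{H^{j+1}}+\|\kappa-\kappa_*\|_{H^j}+\|N-N_*\|_{H^{j+1}}, \tag{5.1}
$$
*then their solution exists on $I$, and $\sup_I\Delta_j$ is bounded by a constant times (5.1).*

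*Proof.* (a) Smooth data that satisfy the constraints have a smooth development; see [R1]. Near the initial slice $d\phi$ is timelike, so the development can be put in the form (1.4). Uniqueness follows from Lemma 4.3.

(b) Lemma 4.2 and Grönwall's inequality bound $v$ and $W$ in every $H^j$. By (4.4) and (3.12), $u(t)$ converges to an element of $\mathcal P_{t_2}$, to which we apply (a). The joined curve solves (3.12) and is therefore smooth.

(c) Choose $L$ so that $v_*$ is $(j+1,L/2)$-bounded on $I$. As long as $v$ is $(j,L)$-bounded, Lemma 4.3 gives $\Delta_j\le C\Delta_j(t_1)$. If $\Delta_j(t_1)$ is small, this strictly improves the $(j,L)$-bound. A continuity argument and (b) complete the proof. ∎

## 6. Approximate solutions

Equation (3.12) loses derivatives, so its Picard iterates need not converge. They do, however, solve the field equations to arbitrarily high order in $t$. For $\mathring u\in\mathcal P$ and $t\ge t_1\ge0$, set
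$$
u_0=\mathring u,\qquad u_{i+1}(t)=\mathring u+\int_{t_1}^t\tau^{r-1}G(\tau,u_i(\tau))\,d\tau. \tag{6.1}
$$
Define $N_J$ from $u_J$ by (3.9), and put $v_J=(h_J,\log N_J)$. Let $W_J$ and $\varrho_J$ be the associated first-order variables and residual.

**Lemma 6.1.** *Let $\mathcal B\subset\mathcal P$ be bounded and let $J\ge1$. There is a $T>0$ such that, uniformly in $\mathring u\in\mathcal B$ and $0\le t_1\le t\le T$,*
$$
u_{J+1}-u_J=O(t^{(J+1)r}),\qquad v_J-(\mathring h,0)=O(t^r),\qquad tW_J=O(t^r). \tag{6.2}
$$
*Suppose $t_1>0$. Then $(v_J,W_J)$ agrees at $t_1$ with the variables of the solution with $u(t_1)=\mathring u$. Moreover, there is a $C_0$ independent of $J$ such that, if $Jr\ge C_0$, then $\varrho_J=O(t^{Jr-C_0})$ with the same uniformity.*

*Proof.* The operator $t\partial_t$ preserves smooth functions of $(t^r,t^{2\mu})$. Induction in (6.1) therefore gives $u_i-\mathring u=O(t^r)$. In particular, for small $T$ the iterates with $i\leq J$, and the segments joining them, stay in the domain of $G$.

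If $u_i-u_{i-1}=O(t^{ir})$, the mean value theorem gives the same bound for $G(t,u_i)-G(t,u_{i-1})$. Integration then gains a factor $t^r$, uniformly in $t_1\leq t$. Together with (3.13), this proves (6.2).

The defect of $u_J$ in (3.12) is $\partial_t(u_J-u_{J+1})=O(t^{(J+1)r-1})$. It vanishes at $t_1>0$, where all the iterates equal $\mathring u$. Let $\bar g_J$ be the metric (1.4) built from $v_J$. By (3.3), the tensor that (1.5) assigns to $\bar g_J$ equals $\zeta_J+O(t^{Jr})$, and it equals $\mathring\zeta$ at $t_1$. This proves the agreement at $t_1$.

It also follows that $\bar g_J$ satisfies (3.4) and (3.6) up to $O(t^{Jr})$, and satisfies (3.5) exactly at $t_1$. Hence $\mathcal E_{00},\mathcal E_{ij}=O(t^{Jr-C_0})$ and $\mathcal E_{0i}(t_1)=0$. We now increase $C_0$ finitely many times, independently of $J$. Integrating (3.8) from $t_1$ gives $\mathcal E_{0i}=O(t^{Jr-C_0})$. The time component of (3.7) then gives the same bound for the defect in (3.2).

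The system (4.5) was obtained from these equations by one spatial differentiation and by linear combinations. By (6.2), the coefficients of these combinations are $O(t^{-p})$ for a fixed $p$. The bound on $\varrho_J$ follows. ∎

## 7. The main theorem

### 7.1. Statement and discussion

We call the singularity *$C^l$-isotropic* if, for some $T$, the region $(0,T)\times\Sigma$ embeds as an open set in a manifold with a $C^l$ Lorentzian metric $\tilde g$ such that:

- $\bar g=\tilde\Omega^2\tilde g$, with $\tilde\Omega\to0$ as $t\searrow0$;
- every past inextendible causal curve has an endpoint on a spacelike hypersurface bounding the region.

The definition in [GW] places further conditions on $\tilde\Omega$. Our non-existence statement does not need them. In our existence statements, $\tilde\Omega$ is a function of a regular time coordinate $\eta$ and is asymptotic to a multiple of $\eta^b$.

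Let $\mathcal W$ be the Weyl tensor of $g$. Its components are taken in $g$-orthonormal frames adapted to the slices.

**Theorem 7.1 (Classification and past stability of ekpyrotic big bangs).** *Let $n\ge3$ and $s>s_c$. Let $\Sigma$ be a closed connected manifold of dimension $m=n-1$, and let $k>m/2$ be an integer.*

**(a) Existence and uniqueness.** *For every $\mathring u\in\mathcal P$ there is a unique maximal solution, defined on $(0,T_+(\mathring u))\times\Sigma$, that has an ekpyrotic big bang with data $\mathring u$.*

**(b) Stability and asymptotic completeness.** *For every $t_0>0$, the set $\{T_+>t_0\}$ is open in $\mathcal P$, and $\mathring u\mapsto u(t_0)$ is a homeomorphism from it onto a subset of $\mathcal P_{t_0}$. This subset is open, even with respect to the norm (5.1) with $j=k$.*

**(c) A criterion.** *Suppose a solution on $(0,T)\times\Sigma$ admits times $t_i\to0$ along which $h$ is uniformly positive definite, $(h,N)$ is bounded in $H^{k+1}$, and $N-1$ and $t\partial_th$ tend to zero in $H^k$. Then it has an ekpyrotic big bang.*

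**(d) Asymptotics.** *For the solutions in (a), $h$ and $N$ have complete asymptotic expansions in the powers $t^{ir+2l}$, $i,l\in\mathbb N_0$. The coefficients are determined locally by $\mathring u$, and*
$$
h=\mathring h+\frac{2t^r}r\Big(\mathring\zeta-\frac{b\mathring z}{1+b}\mathring h\Big)+O(t^{2r}),\qquad N=1-\frac{\mathring z\,t^r}{1+b}+O(t^{2r}). \tag{7.1}
$$
*The mean curvature $\bar\theta=\operatorname{tr}\bar K$ is comparable to $t^{-1-b}$ near $t=0$, and $\bar R_{\alpha\beta}\bar R^{\alpha\beta}$ is comparable to $\bar\theta^4$. The solution is past timelike geodesically incomplete and is $C^2$-inextendible through $t=0$.*

*In $\bar g$-orthonormal frames, the shear and the acceleration of the normals, divided by $\bar\theta$, are $O(t^r)$ and $O(t^{1+r})$. The Weyl tensor and the spatial curvature, divided by $\bar\theta^2$, are $O(t^r)$ and $O(t^2)$.*

*If $\mathring\zeta=0$, then $g$ extends smoothly through $t=0$.*

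**(e) The conformal Weyl tensor.** *Let $n\ge4$, and let $\mathring\sigma$ be the trace-free part of $\mathring\zeta$. Then, uniformly on $\Sigma$,*
$$
\lim_{t\searrow0}t^{4-2r}\,\mathcal W_{\alpha\beta\gamma\delta}\mathcal W^{\alpha\beta\gamma\delta}=4b^2(m-1)(m-2)|\mathring\sigma|^2. \tag{7.2}
$$
*The following are equivalent:*

1. *$\mathring\sigma=0$;*
2. *$\mathcal W$ is bounded as $t\searrow0$;*
3. *the singularity is $C^2$-isotropic.*

*They fail on an open dense subset of $\mathcal P$. Moreover, $\mathcal W\to0$ if and only if the solution is FLRW, that is, $N=N(t)$ and $h=\alpha(t)\mathring h$ with $\mathring h$ of constant curvature.*

**(f) The flat ekpyrotic-FLRW solution.** *Let $\Sigma=\mathbb T^m$ and $t_0>0$. There are $\epsilon_0,C>0$ such that all data in $\mathcal P_{t_0}$ with*
$$\|h-\delta\|_{H^{k+1}}+\|\kappa\|_{H^k}+\|N-1\|_{H^{k+1}}\le\epsilon\le\epsilon_0$$
*generate a solution on $(0,t_0]\times\mathbb T^m$ with an ekpyrotic big bang, and $\|\mathring h-\delta\|_{H^k}+\|\mathring\zeta\|_{H^k}\le C\epsilon$.*

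**Remark 7.2.** The function $t$ and the vector field $\partial_t$ are determined by $(\bar g,\phi)$. Hence two of these solutions are related near $t=0$ by an isometry preserving $\phi$ if and only if their data are related by a diffeomorphism of $\Sigma$.

The quantity $\phi_1$ of [BGIO], which is the unit normal derivative of $\phi$ divided by $\bar\theta$, equals $2(1+b)/(s(mb+t\vartheta))$. By (7.1),
$$
\phi_1=\frac{2s}{s_c^2}\Big(1-\frac{r\mathring z}{mb(1+b)}t^r+O(t^{2r})\Big).
$$
Its limit carries no information about the solution, while its first correction is the free datum $\mathring z$.

**Remark 7.3.** All data here are smooth, although smallness is only imposed at low regularity. We do not claim that the map in (b) is an isomorphism between fixed Sobolev spaces. Perturbations for which $\phi$ is not constant on the initial slice reduce to synchronised ones by local evolution, as in [BGIO, §4.6], provided they are small in a sufficiently high norm.

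### 7.2. Fuchsian stability

**Proposition 7.4.** *Given $L$, there are $\epsilon_0,C>0$ with the following property. Suppose data in $\mathcal P_{t_1}$ are $(k,L)$-bounded and satisfy*
$$
t_1\|W(t_1)\|_{H^k}+t_1^2\mathsf R_k\le\epsilon\le\epsilon_0. \tag{7.3}
$$
*Then the solution exists on $(0,t_1]$, has an ekpyrotic big bang, and obeys*
$$
\|v(t)-v(t_1)\|_{H^k}+t_1^rt^\mu\|W(t)\|_{H^k}\le C\epsilon. \tag{7.4}
$$
*Moreover, $\|u(t)-\mathring u\|_{C^j}\le C_jt^r$, where $C_j$ depends only on $j$, $L$, $t_1$ and bounds for finitely many derivatives of the data.*

*Proof.* Consider the maximal interval $(t_2,t_1]$ on which the solution is $(k,2L)$-bounded and $Y_k\le t_1^{-r}$. It is non-empty for small $\epsilon_0$, because $Y_k(t_1)\le C\epsilon t_1^{-r}$.

On this interval $\|W\|_{L^\infty}\le Ct^{-\mu}Y_k$, so (4.6) gives
$$
-\frac{dY_k}{dt}\le C\big(1+t_1^{-r}t^{r-1}\big)Y_k+Ct^\mu\mathsf R_k.
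$$
The integral over $(0,t_1]$ of the coefficient of $Y_k$ is at most $C(L+1/r)$. Grönwall's inequality yields
$$Y_k\le C\big(Y_k(t_1)+t_1^{2-r}\mathsf R_k\big)\le C\epsilon t_1^{-r}.$$
Integrating $\|\partial_tv\|_{H^k}\le Ct^{r-1}Y_k$ gives (7.4). For small $\epsilon_0$ this strictly improves both assumptions, so $t_2=0$ by Proposition 5.1(b).

Now $\|W\|_{L^\infty}$ and $t^\mu\|W\|^2_{L^\infty}$ are bounded by multiples of $t^{-\mu}$. For each $j$, (4.6) is therefore a linear inequality for $Y_j+Z_j$ with integrable coefficients, and $Y_j+Z_j$ is bounded.

By (4.4), $u$ is bounded in every $C^j$. Also $h^{-1}$ and $N$ are bounded, so $G(t,u)$ is bounded in every $C^j$. Integrating (3.12) shows that $u$ converges at the stated rate. The momentum constraint passes to the limit, so $\mathring u\in\mathcal P$. ∎

### 7.3. The singular initial value problem

**Proposition 7.5.** *Let $\mathcal B\subset\mathcal P$ be bounded. There are $T>0$ and constants $C_j$ such that every $\mathring u\in\mathcal B$ is the data of a solution on $(0,T]$ with*
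$$
h\ge\gamma/C_k,\qquad \|v\|_{H^j}+t^\mu\|W\|_{H^j}\le C_j,\qquad \|u(t)-\mathring u\|_{C^j}\le C_jt^r\quad\text{for all } j\geq k. \tag{7.5}
$$

*Proof.* For small $t_1>0$ we have $\mathcal B\subset\mathcal P_{t_1}$. So $\mathring u$ itself can be imposed as Cauchy data at $t_1$, and it satisfies the constraints exactly. We estimate the resulting solution for $t\ge t_1$, uniformly in $t_1$.

Fix $j\ge k$. Choose $L$ so that $\mathring h\ge4\gamma/L$ and $1+\|\mathring h\|_{H^{j+1}}\le L/2$ on $\mathcal B$. Let $A=A(j,L)$ be the constant of Lemma 4.3. Only then choose $J$, with $Jr-C_0\ge A$.

By (6.2) there is a $T_j>0$, independent of $t_1$, such that $v_J$ is $(j+1,L/2)$-bounded on $[t_1,T_j]$. Apply Lemma 4.3 with $v_*=v_J$. As long as the solution is $(j,L)$-bounded,
$$
\frac d{dt}\big(t^{-A}\Delta_j\big)\le C,\qquad \Delta_j(t_1)=0,
$$
and so $\Delta_j\le Ct^{A+1}$. After decreasing $T_j$, this strictly improves the $(j,L)$-bound. Hence, for $t_1<T_j$, the solution exists on $[t_1,T_j]$. By (6.2), it satisfies the first two bounds of (7.5) there.

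Set $T=T_k$, and assume $T_j\le T$. On $[T_j,T]$ the solution is already controlled in $H^k$, and $t$ is bounded away from zero. The forward version of Lemma 4.2 therefore extends the $H^j$ bound up to $T$.

As in Proposition 7.4, equations (4.4) and (3.12) now bound $t^{1-r}\partial_tu$ in each $C^j$, uniformly for all sufficiently small $t_1$. Integrating from $t_1$ gives the third bound of (7.5).

By the Arzelà–Ascoli theorem and a diagonal argument, the solutions converge along some sequence $t_1\to0$, in every $C^j(\Sigma)$ and locally uniformly on $(0,T]$. The limit takes values in $\mathcal P_t$, solves (3.12) and satisfies (7.5). ∎

### 7.4. Proof of Theorem 7.1

#### 7.4.1. Existence and uniqueness

Existence is Proposition 7.5. For uniqueness, let $u$ be any solution with data $\mathring u$. Near $t=0$ it is bounded in every $C^j$, and $N\to1$. So (3.12) gives $u-\mathring u=O(t^r)$. The induction used in Lemma 6.1 then shows that
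$$
u-u_J=O(t^{(J+1)r})\quad\text{for every }J, \tag{7.6}
$$
where $u_J$ are the iterates (6.1) with $t_1=0$.

Two solutions with the same data are thus $(k+1,L)$-bounded near $t=0$ for some $L$, and their difference $\Delta_k$ decays faster than any power of $t$. Lemma 4.3 gives
$$\Delta_k(t)\le(t/\tau)^A\Delta_k(\tau)\quad\text{for }\tau<t.$$
Letting $\tau\to0$ shows that the solutions agree near $t=0$. By Proposition 5.1(a), they agree wherever both are defined. This proves (a).

#### 7.4.2. Stability and asymptotic completeness

Under the hypotheses of (c), the solution is $(k,L)$-bounded at the times $t_i$ for a fixed $L$, and $t_i\|W(t_i)\|_{H^k}\to0$. Proposition 7.4 applies for large $i$, which proves (c).

For (f), take $\gamma=\delta$, so that $\mathsf R_k=0$, and apply Proposition 7.4 with $t_1=t_0$. The bound on the data follows from (7.4) and (4.4).

We turn to (b). Let $u$ be a solution with $T_+>t_0$. For a suitable $L$ and a small $t_1$, it is $(k,L/2)$-bounded at $t_1$ and satisfies (7.3) with $\epsilon=\epsilon_0/2$. By Proposition 5.1(c), all data at $t_0$ that are close to $u(t_0)$ in the norm (5.1) with $j=k$ generate solutions that satisfy the hypotheses of Proposition 7.4 at $t_1$. So the image is open.

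Suppose $u^{(i)}(t_0)\to u(t_0)$ in $C^\infty$. Proposition 5.1(c) gives $u^{(i)}(t)\to u(t)$ for each $t\in(0,t_0]$. Proposition 7.4 gives $\|u^{(i)}(t)-\mathring u^{(i)}\|_{C^j}\le C_jt^r$ for $t\le t_1$, uniformly for large $i$. Hence $\mathring u^{(i)}\to\mathring u$.

Conversely, suppose $\mathring u^{(i)}\to\mathring u$. These data form a bounded set, so (7.5) holds on a common interval $(0,T]$, with $T\le t_0$. Every subsequence of $u^{(i)}$ has a further subsequence converging to a solution with data $\mathring u$, and by (a) this solution is $u$. Thus $u^{(i)}(T)\to u(T)$. Proposition 5.1(c) shows that $T_+(\mathring u^{(i)})>t_0$ for large $i$, and that $u^{(i)}(t_0)\to u(t_0)$.

The map is injective by Proposition 5.1(a), and $\mathcal P$ is metrisable. This proves (b).

#### 7.4.3. Asymptotics

Let $\mathbb E=r\mathbb N_0+2\mathbb N_0$. We claim that, for $t_1=0$, $h_J$ and $t^r\zeta_J$ have asymptotic expansions with exponents in $\mathbb E$. This holds for $J=0$.

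The right-hand sides of (3.10) and (3.11) are smooth functions of $t^2$ and the jets of $(h,t^r\zeta)$, also after the index in (3.11) is lowered. Evaluated on $u_J$, they therefore have expansions with exponents $e\in\mathbb E$. By Lemma 3.1, $e\ge r$ in (3.10) and $e\ge2r$ in (3.11). Integrating $t^{e-1}$ and $t^{e-r-1}$, respectively, produces no logarithms and proves the claim for $J+1$.

Together with (7.6) and (3.9), this gives the expansions. Formula (7.1) follows from (3.13) and (3.10).

If $\mathring\zeta=0$, the same induction works with $2\mathbb N_0$ in place of $\mathbb E$. The remainder estimates include all derivatives, so $h$ and $N$ are smooth up to $t=0$ and their odd Taylor coefficients vanish. Their even extensions in $t$ are then smooth.

For the geometric statements, (1.5) and (3.1) give
$$
\bar\theta=\frac{mb+t^rz}{t\Omega},\qquad \bar R_{\alpha\beta}\bar R^{\alpha\beta}=\frac{(cN^{-2}+br)^2+mb^2r^2}{(t\Omega)^4}.
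$$
The normalised shear, acceleration and spatial curvature are
$$\frac{t^r\sigma}{\operatorname{tr}\chi},\qquad \frac{ta}{\operatorname{tr}\chi},\qquad \frac{t^2\mathrm{Rm}}{(\operatorname{tr}\chi)^2},$$
and $a=O(t^r)$. The normalised Weyl tensor is $t^2\mathcal W/(\operatorname{tr}\chi)^2$, which is $O(t^r)$ by (A.1)–(A.2).

Every past inextendible causal curve has $t\to0$, so the curvature blows up along it. Its length to the past of a time $t_0$ is at most $\int_0^{t_0}\Omega\sup_\Sigma N\,dt<\infty$. This proves (d).

#### 7.4.4. The case $\mathring\sigma\ne0$

From now on $m\ge3$. By (A.1)–(A.3),
$$
t^{2-r}\mathcal W_{IJKL}\to2b(\mathring\sigma\wedge\mathring h)_{IJKL},\qquad t^{2-r}\mathcal W_{I0K0}\to b(m-2)\mathring\sigma_{IK},\qquad t^{2-r}\mathcal W_{IJK0}\to0.
$$
This gives (7.2). It also shows that $\mathcal W$ is unbounded unless $\mathring\sigma=0$.

Suppose $\mathring\sigma(x)\ne0$. Take a past directed null geodesic of $g$ starting at $(t_1,x)$, with $t_1$ small. It moves a spatial distance at most $Ct_1$, so by (7.2) the invariant $\mathcal W_{\alpha\beta\gamma\delta}\mathcal W^{\alpha\beta\gamma\delta}$ is at least $C^{-1}t^{2r-4}$ along it. If $\ell$ is its affine parameter and $e$ its unit spatial direction, then
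$$
\frac d{dt}\log\Big|N\frac{dt}{d\ell}\Big|=-\kappa(e,e)-dN(e).
$$
The right-hand side is integrable, so $|d\ell/dt|$ is bounded above and below.

Assume this geodesic has an endpoint in a $C^2$ extension of some metric $\tilde g=\omega^2g$. The Weyl invariant of $\tilde g$ is $\omega^{-4}$ times that of $g$, and it is bounded near the endpoint. Hence $\omega^2\gtrsim t^{r-2}$ along the geodesic. Since $r<1$, its $\tilde g$-affine length $\int\omega^2\,d\ell$ is infinite.

On the other hand, choose coordinates near the endpoint in which $dx^0$ is timelike. The affine tangent is causal, so $|\dot x|\lesssim|\dot x^0|$, and the geodesic equation bounds $d\log|\dot x^0|/dx^0$. The affine length is therefore finite. This contradiction shows that the singularity is not $C^2$-isotropic.

The condition $\mathring\sigma\not\equiv0$ is clearly open. To see that it is dense, suppose $\mathring\sigma=0$. The momentum constraint then forces $\mathring\zeta=\beta\mathring h$ with $\beta$ constant. There are metrics $h'$ arbitrarily close to $\mathring h$ with non-constant scalar curvature, obtained for example by a small conformal change. They are not Einstein. By the contracted Bianchi identity,
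$$
\Big(h',\ \beta h'+\epsilon\Big(\mathrm{Ric}(h')-\frac{S(h')}{2(m-1)}h'\Big)\Big)\in\mathcal P,
$$
and its second component is not pure trace for $\epsilon\ne0$.

#### 7.4.5. The case $\mathring\sigma=0$

The trace-free part of (3.11) is a linear equation for $\sigma$:
$$
t\partial_t\sigma=O(t^r)\,\sigma-t^{2-r}\big(\widehat{\mathrm{Ric}}(\mathring h)+O(t^r)\big).
$$
Since $\sigma\to0$, an integrating factor gives
$$
\sigma=-\frac{t^{2-r}}{2-r}\widehat{\mathrm{Ric}}(\mathring h)+O(t^2). \tag{7.7}
$$
The momentum constraint gives $\nabla z=\frac m{m-1}\operatorname{div}\sigma=O(t^{2-r})$. Equation (3.9) then gives $\nabla N=O(t^2)$.

Insert these bounds in (A.1)–(A.3) and use $2-r-(m-2)b=1+b$. We obtain $\mathcal W_{IJK0}=O(t)$ and
$$
\mathcal W_{IJKL}\to\Big(\mathrm{Weyl}(\mathring h)+\frac{2(1+b)}{(m-2)(2-r)}\,\widehat{\mathrm{Ric}}(\mathring h)\wedge\mathring h\Big)_{IJKL}. \tag{7.8}
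$$
In particular, $\mathcal W$ is bounded.

To construct the conformal extension, fix $x_0\in\Sigma$ and define
$$
N_0(t)=N(t,x_0),\qquad \alpha(t)=\exp\Big(\frac2m\int_0^t\vartheta(\tau,x_0)\,d\tau\Big),\qquad \eta=\int_0^tN_0\,\alpha^{-1/2}\,d\tau=t\big(1+O(t^r)\big).
$$
Then
$$
\tilde g:=\alpha^{-1}g=-(N/N_0)^2d\eta^2+h/\alpha.
$$
By (3.3) and the bounds above, $\hat\kappa$ and $\nabla\vartheta$ are $O(t)$. Hence
$$N/N_0=1+O(t^2),\qquad h/\alpha=\mathring h+O(t^2).$$

Both have expansions with exponents in the discrete set $\mathbb E$. They therefore have the form $c_0(x)+c_2(x)\eta^2+O(\eta^{2+\epsilon})$ for some $\epsilon>0$, where the remainder estimate includes all $\eta\partial_\eta$ and spatial derivatives. Their even extensions in $\eta$ are $C^2$. So the singularity is $C^2$-isotropic, with $\tilde\Omega=\Omega\sqrt\alpha$. This completes the proof of the equivalences in (e).

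Finally, suppose $\mathcal W\to0$. Then $\mathring\sigma=0$, so $\mathring\zeta$ is a constant multiple of $\mathring h$. The two terms in (7.8) are orthogonal, so both vanish. By Schur's lemma, $\mathring h$ has constant curvature.

On pairs of constant multiples of $\mathring h$, equation (3.12) reduces to a two-dimensional ordinary differential equation that is regular in the variable $t^r$. Its solution is an FLRW solution with data $\mathring u$, and by (a) it is the given solution. Conversely, FLRW metrics are locally conformally flat. This proves (e) and completes the proof of Theorem 7.1. ∎

## Appendix A. The Weyl curvature tensor

For symmetric tensors $A$ and $B$, let
$$
(A\wedge B)_{IJKL}=\tfrac12\big(A_{IK}B_{JL}+B_{IK}A_{JL}-A_{IL}B_{JK}-B_{IL}A_{JK}\big).
$$
Let $[\,\cdot\,]_0$ denote the orthogonal projection that removes the component along $h\wedge h$.

By (3.1), the Ricci tensor of $\bar g$ has no mixed components, and its spatial part is pure trace. The spatial components of the Weyl and Riemann tensors of $\bar g$ therefore differ by a multiple of $h\wedge h$. This multiple is fixed by the identity $\mathcal W_{IJIJ}=0$, which holds because the Weyl tensor is trace free. The components with exactly one normal index agree.

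Orthonormal components of the Weyl tensor of $g$ are $\Omega^2$ times those of $\bar g$. The Gauss and Codazzi equations, with $\Omega\bar K=\chi/t$, thus give
$$
\mathcal W_{IJKL}=\big[\mathrm{Rm}+2b\,t^{r-2}\zeta\wedge h+t^{2r-2}\zeta\wedge\zeta\big]_{0,\,IJKL}, \tag{A.1}
$$
$$
\mathcal W_{IJK0}=t^{r-1}(D_I\zeta_{JK}-D_J\zeta_{IK}),\qquad \mathcal W_{I0K0}=\mathcal W_{IJKJ}. \tag{A.2}
$$
The Weyl invariant equals $|\mathcal W_{IJKL}|^2+4|\mathcal W_{I0K0}|^2-4|\mathcal W_{IJK0}|^2$. For $m\ge3$ we also use the algebraic identities
$$
\begin{gathered}
{}[\zeta\wedge h]_0=\sigma\wedge h,\qquad (\sigma\wedge h)_{IJKJ}=\tfrac{m-2}2\sigma_{IK},\qquad |\sigma\wedge h|^2=(m-2)|\sigma|^2,\\
[\mathrm{Rm}]_0=\mathrm{Weyl}(h)+\tfrac2{m-2}\widehat{\mathrm{Ric}}\wedge h.
\end{gathered} \tag{A.3}
$$
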